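\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Reconstruction from $j$-invariants]
{Reconstructing any number of points on the line from the $j$-invariants of their quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam proved, by a computer calculation, that five unordered points of the complex projective line are determined up to homography by the $j$-invariants of their four-point subsets. We extend this to any number $p$ of points. If a bijection between two $p$-point sets preserves the $j$-invariant of every four-point subset, then the sets are projectively equivalent. For $p\ge 8$ the bijection is itself a homography, and this bound is sharp. If only the unordered list of $j$-invariants is kept, reconstruction fails for every $p\ge 6$. We also show, by hand, that Beauville's six invariants of the binary quintic generate all invariants of degree $24k$ for every $k\ge 2$.
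\end{abstract}

\maketitle

\noindent{\small AMS subject classification (2020): 13A50; 14H10; 14N20; 05C60}

\section{Introduction}

We work over $\CC$. A \emph{quadruple} is a four-point subset of $\PP^1$, and two subsets of $\PP^1$ are \emph{equivalent} if a homography carries one onto the other. Quadruples are classified by their $j$-invariant.

In his study of the Cremona group, Beauville showed that a general set of five points is determined, up to equivalence, by the $j$-invariants of its five quadruples \cite[arXiv version, \S4]{Be}. Abdesselam then proved this for every set of five points \cite[Theorem 4.1]{Ab}. He deduced it from his main theorem \cite[Theorem 3.6]{Ab}: the six invariants $\cB_0,\ldots,\cB_5$ of degree $24$ which encode the five $j$-invariants generate all invariants of the binary quintic of degree divisible by $48$. The proof uses Maple.

The extension to $p$ points is proposed in \cite[\S5]{Ab}. It can be read in two ways, which coincide for $p=5$. In the general formulation of \cite[\S5.1]{Ab}, the family of $j$-invariants is taken modulo the symmetric group $\fS_p$. This gives the first question.

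\begin{Question}\label{Q1}
Let $A,B\subset\PP^1$ have $p$ points each. Suppose that some bijection $A\to B$ preserves the $j$-invariant of every quadruple. Are $A$ and $B$ equivalent?
\end{Question}

The approach to the sextic suggested in \cite[\S5.2]{Ab}, through sixteen invariants of degree $60$, uses only the symmetric functions of the $j$-invariants. This gives the second.

\begin{Question}\label{Q2}
Is a set of $p$ points determined, up to equivalence, by the multiset of its $\binom p4$ $j$-invariants?
\end{Question}

We settle both questions for all $p$. Our main result, Theorem \ref{Main}, is that the answer to Question \ref{Q1} is always yes, with no genericity assumption. Moreover, for $p\ge8$ the given bijection is the restriction of a homography, which can fail for $p=7$. By Theorem \ref{Negative}, the answer to Question \ref{Q2} is no for every $p\ge 6$. Hence the generation theorem of \cite{Ab} does not extend to forms of higher order. For the quintic itself, Theorem \ref{Quintic} gives that theorem in its optimal form, namely in all degrees $24k$ with $k\ge2$. None of our proofs needs a computer.

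Apart from \cite{Ab,Be}, the closest work known to us is that of Boutin and Kemper \cite{BK1,BK2}. They reconstruct \emph{generic} Euclidean configurations, and generic configurations in $\PP^2$, from the distribution of their small subconfigurations. In Theorem \ref{Main} all the difficulty lies in the special configurations. On the negative side, our examples for $p\ge7$ use subsets of $\ZZ/2m$ which have the same triple correlation without being translates. Keleti and Kolountzakis \cite{KK} constructed such sets for all $m\ge6$, following Gr\"unbaum and Moore \cite{GM}, and we claim no novelty for this ingredient. Subsets of a cyclic group whose four-point subsets agree up to rotation and reflection are studied by Mandereau et al.\ \cite{MGAAA}. When placed on a circle, such sets also share their $j$-invariants.

Section \ref{Prelim} fixes the notation and recalls the classical facts we use. Section \ref{Inv} treats the quintic. Section \ref{Rec} answers the two questions and gives an application to curves of genus two. Section \ref{Open} lists some problems which remain.

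\section{Preliminaries on cross-ratios and binary forms}\label{Prelim}

\subsection{Cross-ratios and $j$-maps}
We put
\[
[a,b;c,d]=\frac{(c-a)(d-b)}{(c-b)(d-a)},\qquad\text{so that}\quad [0,\infty;c,d]=\frac cd .
\]
Up to inversion, this number depends only on the \emph{pairing} $ab|cd$ of the quadruple. The $j$-invariant of a quadruple with cross-ratio $\la$ is
\begin{equation}\label{jdef}
j(\la)=\frac{(\la^2-\la+1)^3}{\la^2(\la-1)^2}=\frac{(s-1)^3}{s-2},\qquad s=\la+\la^{-1}.
\end{equation}
This is $27/4$ times the function used in \cite{Ab}.

Let $\Aut(A)$ be the group of homographies preserving a set $A$. The fibres of $j$ are the orbits of $\Aut\{0,1,\infty\}\simeq\fS_3$. For a quadruple $Q$ with $j(Q)\ne0,27/4$, the group $\Aut(Q)$ is the Klein four-group. It has order $8$ in the harmonic case $j(Q)=27/4$. We write $\mu_n$ for the group of $n$-th roots of unity, $\zeta=e^{2\pi i/5}$ and $\ph=(1+\sqrt5)/2$.

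A \emph{$j$-map} is an injection $f:A\to\PP^1$, with $A\subset\PP^1$ finite, such that $j(f(Q))=j(Q)$ for every quadruple $Q\subset A$. It is \emph{projective} on a subset if it agrees there with a homography. A pairing $ab|cd$ is \emph{reversed} by $f$ if
\[
[f(a),f(b);f(c),f(d)]=[a,b;c,d]^{-1}.
\]

\begin{Lemma}\label{Rev}
Let $f$ be a $j$-map.
\begin{enumerate}
\item If two different pairings of a quadruple $Q$ are reversed, then $j(Q)=0$.
\item Let $a,b,c,d_1,d_2,d_3$ be distinct. If the three pairings $ab|cd_i$ are reversed, then $f$ is projective on $\{c,d_1,d_2,d_3\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suitably ordered, the two pairings have cross-ratios $\la$ and $1-\la$. Then $1-\la^{-1}=(1-\la)^{-1}$, that is, $\la^2-\la+1=0$.

(2) Choose coordinates with $a=f(b)=0$ and $b=f(a)=\infty$. The hypothesis becomes $f(d_i)/d_i=f(c)/c$.
\end{proof}

\subsection{Invariants of binary forms}
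We need two classical facts, both of which are also used in \cite{Ab}.

First, the quotients $I/\Disc^k$ of degree zero, where $I$ is an invariant of the binary form of order $p\ge4$, separate the equivalence classes of $p$-point sets \cite[Ch.~5]{Mukai}.

Second, let $R_n$ be the space of invariants of the binary quintic of degree $4n$. Then $R=\bigoplus_n R_n$ is a polynomial ring on three generators, lying in $R_1$, $R_2$ and $R_3$ \cite[pp.~227--234]{Salmon}. In particular $\dim R_6=7$. The discriminant, which we denote by $Y$, is an irreducible element of $R_2$.

\section{The invariant theory of the quintic, by hand}\label{Inv}

\subsection{Beauville's invariants and a test family}
For a form with $p$ distinct roots, let $e_k$ be the $k$-th elementary symmetric function of the $\binom p4$ $j$-invariants. The denominator of $j(Q)$ is the discriminant of $Q$, so each squared difference of roots occurs in exactly $\binom{p-2}2$ denominators. Therefore
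\[
\cB_k=\Disc^{\binom{p-2}{2}}\,e_k,\qquad 0\le k\le\tbinom p4,
\]
is a polynomial invariant of degree $(p-1)(p-2)(p-3)$. For $p=5$ these are Beauville's invariants, up to nonzero constants. In that case the same count gives $Ye_1\in R_2$ and $Y^2e_2\in R_4$.

An involution preserving a five-point set fixes exactly one of its points. Such a set is therefore equivalent to one of the sets
\[
S_w=\{\infty,a,-a,b,-b\},\qquad w=\frac{16a^2b^2}{(a^2-b^2)^2}\in\CC^* .
\]
Put $\nu=(b-a)/(b+a)$, so that $(\nu+\nu^{-1})^2=w+4$. The quadruple omitting $\infty$ has cross-ratio $\nu^2$. Two of the other quadruples have cross-ratio $\nu$, and two have cross-ratio $-\nu$. By (\ref{jdef}), the $j$-invariants of $S_w$ are $j_0,j_+,j_+,j_-,j_-$, where
\begin{equation}\label{Sw}
j_0=\frac{(w+1)^3}{w},\qquad j_++j_-=2w+10+\frac4w,\qquad j_+j_-=\frac{(w+3)^3}{w}.
\end{equation}

\subsection{The generation theorem}
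The next statement corresponds to \cite[Proposition 3.2]{Ab}, with different generators. The family $S_w$ replaces the machine computation of a resultant.

\begin{Proposition}\label{Formulas}
There are $X\in R_1$ and $Z\in R_3$ with $R=\CC[X,Y,Z]$ such that, setting $\alpha=X^2/Y$, $\beta=XZ/Y^2$ and $\delta=Z^2/Y^3$, one has
\begin{align*}
e_1&=\alpha+\tfrac{35}4, &
e_2&=2\beta+15,\\
e_3&=\delta+2\alpha^2+2\beta-19\alpha+\tfrac{85}8, &
e_5&=(\alpha+\tfrac34)^3,\\
e_4&=2\alpha\beta+3\alpha^2-\tfrac92\beta-\tfrac{37}2\alpha+\tfrac{55}{16}.
\end{align*}
\end{Proposition}

\begin{proof}
On $S_w$, (\ref{Sw}) gives $e_1=w^2+7w+23+9/w$, so $e_1$ is not constant. The space $R_2$ is spanned by $Y$ and the square of a generator of $R_1$. Hence $e_1=X^2/Y+c$ for some nonzero $X\in R_1$ and some constant $c$.

On $S_w$, the invariant $X$ is homogeneous of degree $6$ in $a,b$, and it is a polynomial in $a^2+b^2$ and $a^2b^2$. Also $Y=16a^2b^2(a^2-b^2)^4$. Thus $X^2/Y$ has the form $(w+4)(c_1w+c_2)^2/w$. Comparison with $e_1$ gives
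\[
\alpha=\frac{(w+4)(w+\frac32)^2}{w},\qquad c=\frac{35}{4}.
\]
Next, $R_4=XR_3+\CC Y^2$, so $e_2=2XZ/Y^2+c'$ for some $Z\in R_3$. At $w=-4$ we have $X=0$ and $e_2=15$. Hence $c'=15$.

Using (\ref{Sw}) and $\delta=\beta^2/\alpha$, we get the following coefficients on $S_w$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
 &w^5&w^4&w^3&w^2&w&1&w^{-1}&w^{-2}&w^{-3}\\ \hline
\alpha&&&&1&7&\frac{57}4&9&&\\
2\beta&&&4&38&138&243&178&24&\\
\alpha^2&&1&14&\frac{155}2&\frac{435}2&\frac{5265}{16}&\frac{513}2&81&\\
\delta&&4&48&244&680&1065&856&212&16\\
2\alpha\beta&4&66&461&\frac{3573}2&\frac{8375}2&\frac{23899}4&\frac{9783}2&1944&216\\ \hline
e_3&&6&80&418&1120&1706&1376&398&16\\
e_4&4&69&494&1915&4400&6155&5094&2133&216
\end{array}
\]
The formulas for $e_3$ and $e_4$ hold on $S_w$, column by column. So does the formula for $e_5$, because $\alpha+\frac34=(w+1)(w+3)^2/w$.

The seven functions $1,\alpha,\beta,\alpha^2,\delta,\alpha\beta,\alpha^3$ of $w$ are linearly independent. Indeed, in a linear relation the degree at infinity rules out $\alpha^3$ and $\alpha\beta$. The pole at $0$ then rules out $\delta$, and the remaining four functions have different degrees.

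Since $\dim R_6=7$, it follows that $Z\notin\CC[X,Y]$, whence $R=\CC[X,Y,Z]$. It also follows that an element of $R_6/Y^3$ is determined by its values on the sets $S_w$. So the formulas hold identically.
\end{proof}

\begin{Theorem}\label{Quintic}
\leavevmode
\begin{enumerate}
\item A five-point set is determined up to equivalence by $e_1,e_2,e_3$.
\item For every $k\ge2$, every invariant of the binary quintic of degree $24k$ is a polynomial in $\cB_0,\ldots,\cB_5$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The degree zero part of $R[Y^{-1}]$ is $\CC[\alpha,\beta,\delta]$. By Proposition \ref{Formulas}, this ring equals $\CC[e_1,e_2,e_3]$.

(2) Let $W\subset R_6$ be the span of the $\cB_k$, and let $U=X^4Y$. By Proposition \ref{Formulas}, $W$ has the basis
\begin{gather*}
u_0=Y^3,\qquad u_1=X^2Y^2,\qquad u_2=XYZ,\\
u_3=Z^2+2U,\qquad u_4=2X^3Z+3U,\qquad u_5=4X^6+9U,
\end{gather*}
and $R_6=W\oplus\CC U$. Read in order, the identities
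\begin{align*}
u_1^2&=u_0U,\\
u_0u_5&=4u_1U+9u_0U,\\
u_1u_4&=2u_2U+3u_1U,\\
u_1u_5&=4U^2+9u_1U,\\
u_2u_4&=2u_3U-4U^2+3u_2U,\\
u_2u_5&=2u_4U-6U^2+9u_2U,\\
u_4^2-u_3u_5&=-2u_5U+6u_4U-9u_3U+9U^2
\end{align*}
show that $U^2$ and all the $u_iU$ lie in $W^2$. So $(R_6)^2=WR_6=W^2$, and by induction $(R_6)^k=W^k$ for $k\ge2$.

It remains to see that $R_{6k}=(R_6)^k$. For $k\ge2$, a monomial in $R_{6k}$ is divisible by $X^6$, $Y^3$ or $Z^2$, unless it is $X^5Y^2Z$. The latter is divisible by $XYZ$. In all cases there is a factor in $R_6$, and we conclude by induction.
\end{proof}

\begin{Remark}
Part (2) is false for $k=1$, so $\CC[\cB_0,\ldots,\cB_5]$ has codimension exactly one in $\bigoplus_kR_{6k}$. The equality $W^2=R_{12}$ is \cite[Proposition 3.5]{Ab}, obtained there from a rank computation in Maple.
\end{Remark}

\section{The reconstruction problem for any number of points}\label{Rec}

The following theorem answers Question \ref{Q1}.

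\begin{Theorem}\label{Main}
Let $A\subset\PP^1$ have $p\ge4$ points, and let $f:A\to\PP^1$ be a $j$-map.
\begin{enumerate}
\item The sets $A$ and $f(A)$ are equivalent.
\item If $p\ge8$, then $f$ is the restriction of a homography.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The bound in (2) is sharp. Every triple in $\mu_5$ is stable under some map $z\mapsto c/z$. Hence the permutation of $\mu_5\cup\{0,\infty\}$ which exchanges $0$ and $\infty$ is a $j$-map. It is not projective on any subset containing $0$ and three roots of unity.
\end{Remark}

We first classify the $j$-maps on five points. We then show that a $j$-map on six points is projective on some quadruple. Once a quadruple is fixed pointwise, only finitely many points can move, and we examine these directly.

\subsection{Five points}
Let $S$ be a five-point set, and write $j_x=j(S\setminus\{x\})$ for $x\in S$. Let $G(S)$ be the group of permutations $\pi$ of $S$ such that $j_{\pi(x)}=j_x$ for all $x$. By Theorem \ref{Quintic}(1), every $j$-map on $S$ is an element of $G(S)$ followed by a homography.

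Suppose that $j_x=j_y$ with $x\ne y$, and let $T=S\setminus\{x,y\}$. Then some $\sigma\in\Aut(T)$ sends $x$ to $y$. If $\sigma$ has order two, it preserves $S$, and $S$ is equivalent to some $S_w$. If $\sigma$ has order three, we can take
\begin{equation}\label{St}
T=\{0,1,\infty\},\qquad x=t,\qquad y=\frac1{1-t}.
\end{equation}
The three pairings of the form $xy|cd$ then have cross-ratios
\[
\la_1=\frac1{t(1-t)},\qquad \la_2=-\frac{t^2}{1-t},\qquad \la_3=-\frac{(1-t)^2}{t}.
\]
These satisfy
\begin{equation}\label{sumprod}
\la_1+\la_2+\la_3=3,\qquad \la_1\la_2\la_3=1,
\end{equation}
and they are the roots of $(\la-1)^3=\kappa\la$, where $\kappa=j(t)$. The $j$-invariants of $S$ are $\kappa,\kappa,j(\la_1),j(\la_2),j(\la_3)$. So any one of the $\la_i$ determines $S$ up to equivalence.

From now on, $r$ denotes a root of $r^3-r+1=0$. Thus
\[
r-1=r^3,\qquad 1-r^2=r^{-1},\qquad r+1=-r^{-4}.
\]
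We put $C_5=\mu_5\setminus\{1\}$, a quadruple with $j(C_5)=8$. We let $\gamma$ be the permutation $z\mapsto z^2$ of $\mu_5$. It reverses the pairing $\zeta\zeta^4|\zeta^2\zeta^3$ and the four pairings obtained from this one by rotation.

\begin{Lemma}\label{Five}
Up to homographies of the source and the target, a non-projective $j$-map on five points is one of the following:
\begin{enumerate}
\item a transposition of a five-point set;
\item the permutation $\gamma$ of $\mu_5$;
\item the permutation $\gamma\circ(\zeta^2\ \zeta^3)$ of $\mu_5$;
\item complex conjugation on $C_5\cup\{0\}$;
\item the cycle $1\mapsto r\mapsto r^2\mapsto1$ on $\{0,\infty,1,r,r^2\}$.
\end{enumerate}
The maps {\rm(3)} and {\rm(4)} are projective on $C_5$, and {\rm(5)} is projective on $\{0,\infty,1,r\}$.
\end{Lemma}

\begin{proof}
The last sentence is immediate. We must describe the cosets of $\Aut(S)$ in $G(S)$.

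\emph{Suppose first that $S$ has an involution}, say $S=S_w$. From (\ref{Sw}),
\begin{align*}
w^2(j_+-j_-)^2&=4(w-1)^2(w+4),\\
w^2(j_0-j_+)(j_0-j_-)&=(w-1)^2(w+3)(w^3+3w^2+2w-1).
\end{align*}
If $j_0,j_+,j_-$ are distinct, then $G(S)$ is generated by two disjoint transpositions whose product lies in $\Aut(S)$. Only (1) occurs. There are four other cases.

If $w=-4$, then $S$ is equivalent to $\mu_4\cup\{\infty\}$, and $G(S)=\fS_4$. The six transpositions meet all five nontrivial cosets of the rotation group, so only (1) occurs.

If $w=-3$, then $S$ is equivalent to $\mu_3\cup\{0,\infty\}$, and $\Aut(S)$ has index two in $G(S)=\fS_3\times\fS_2$. Again only (1) occurs.

If $w=1$, then $S$ is equivalent to $\mu_5$, and $G(S)=\fS_5$. The twelve cosets of the dihedral group are represented by $1$, $\gamma$, $\tau$ and $\gamma\tau$, where $\tau$ runs through the five transpositions of adjacent vertices. Up to rotation, this gives (1), (2) and (3).

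The roots of the cubic factor are the numbers $w=-r-1$. They correspond to $S=\{0,\infty,1,r,r^2\}$, which has the involution $z\mapsto r^2/z$ and has $\nu^2=r^2$. Here $j(r)=j(r^2)$, and $G(S)$ is the product of the symmetric groups of $\{1,r,r^2\}$ and $\{0,\infty\}$. Using the involution, we may assume that $0$ and $\infty$ are fixed. The involution also conjugates the two $3$-cycles into each other. This gives (1) and (5).

\emph{Suppose now that $S$ has no involution} and that $G(S)\neq1$. Then $S$ has the form (\ref{St}), and $G(S)$ is generated by the transposition $(x\ y)$ unless there is a further coincidence among the $j$-invariants.

The equality $j(\la)=\kappa$, for $\la$ one of the $\la_i$, reads
\[
0=(\la^2-\la+1)^3-\la(\la-1)^5=(2\la^2-2\la+1)(\la^3-\la^2+1).
\]
The first factor gives $\kappa=1/2$, in which case one of the $\la_i$ is $2$. Next let $\la,\la',\la''$ be the $\la_i$ in some order, and suppose $j(\la')=j(\la'')$. Up to exchanging $\la'$ and $\la''$, the possibilities and their consequences under (\ref{sumprod}) are as follows.
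\[
\begin{array}{c|c}
\la''&\text{consequence}\\ \hline
\la'&\la=4\\
1/\la'&\la=1\ \text{(impossible)}\\
1-\la'&\la=2\\
\la'/(\la'-1)&\la^2-3\la+1=0\\
1/(1-\la')&\la^3-\la^2+1=0
\end{array}
\]

Three of these values of $\la$ give a set with an involution, and so are excluded. For $\la=4$, take $t=1/2$ and the involution $z\mapsto1/z$. For $\la=2$, take $t=(1+i)/2$ and $z\mapsto t-t^2/(z-t)$. For $\la^3-\la^2+1=0$, that is $\la=1/r$, take $t=r^2$ and $z\mapsto r^2/z$.

There remains $\la=\ph^{\pm2}$. In both cases the $j$-invariants are $8,\ph,\ph,-1/\ph,-1/\ph$. These are also the $j$-invariants of $C_5\cup\{0\}$, since $[\zeta^k,\zeta^{-k};0,1]=-\zeta^k$. So we may take $S=C_5\cup\{0\}$. The nontrivial elements of $G(S)$ are two transpositions and their product, which is complex conjugation.
\end{proof}

\begin{Lemma}\label{Moves}
Let $f$ be a $j$-map on $C\cup\{x\}$ which fixes each point of the quadruple $C$, and suppose that $x'=f(x)\ne x$. In a suitable coordinate, one of the following holds:
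\begin{itemize}
\item[(a)] $C=\{0,\infty,1,-1\}$, $x\in\{\pm i,\pm\ph,\pm\ph^{-1}\}$ and $x'=-x$;
\item[(b)] $C=C_5$ and $(x,x')=(0,\infty)$;
\item[(c)] $C=C_5$ and $(x,x')=(1,-1)$;
\item[(d)] $C=\{0,\infty,1,r\}$ and $(x,x')=(r^2,r^{-1})$.
\end{itemize}
\end{Lemma}

\begin{proof}
We go through Lemma \ref{Five}, looking for a quadruple $C$ on which the map is projective.

In case (1), $C$ contains both transposed points, since a homography fixing three points is the identity. The homography fixes the other two points of $C$. So we may take $C=\{0,\infty,1,-1\}$ with $\pm1$ transposed, and then $x'=-x$. The quadruple $\{0,\infty,1,x\}$ gives $j(x)=j(-x)$. By (\ref{jdef}), this means $s^3=5s$ for $s=x+x^{-1}$. This is (a).

In cases (2) and (3), both $C\cup\{x\}$ and $C\cup\{x'\}$ are equivalent to $\mu_5$. Take $C=C_5$ and $x=1$. As $\Aut(\mu_5)$ is transitive, $x'$ lies in the orbit of $1$ under $\Aut(C_5)$. This group is generated by
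\begin{equation}\label{Klein}
g_1(z)=\frac1z,\qquad g_2(z)=-\frac{z+\ph^2}{\ph^2z+1},
\end{equation}
so the orbit is $\{1,-1\}$. This is (c).

In case (4), the cross-ratio of $C$ must be real, so $C=C_5$. On this set conjugation agrees with $z\mapsto1/z$. This is (b).

In case (5), the map is not projective on $\{0,\infty,r,r^2\}$ or $\{0,\infty,r^2,1\}$, since $r^3\ne1$. It acts as a $3$-cycle on the two quadruples containing $1,r,r^2$. It is not projective on these either, since their $j$-invariant is $j(-r)\neq0$. So $C=\{0,\infty,1,r\}$, where the map is $z\mapsto rz$. This is (d).
\end{proof}

\subsection{Six points}

\begin{Proposition}\label{Six}
A $j$-map $f$ on a six-point set $A$ is projective on at least one quadruple.
\end{Proposition}

\begin{proof}
Suppose not. Write $A_v=A\setminus\{v\}$ and $Q_{uv}=A\setminus\{u,v\}$. Call $\{a,b\}$ a \emph{swap} of $v$ if the restriction of $f$ to $A_v$ is the transposition $(a\ b)$ followed by a homography. In that case every pairing $ab|cd$ inside $A_v$ is reversed. Lemma \ref{Rev}(2) therefore shows:
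\begin{equation}\label{once}
\text{no pair is a swap of two different points.}
\end{equation}

The restriction of $f$ to $A_v$ falls under case (1) or (2) of Lemma \ref{Five}. So each point $v$ has one of the following types.

\emph{Type I.} The point $v$ has a swap $\{a,a'\}$, and some involution $(a\ a')(b\ b')$ lies in $\Aut(A_v)$. Then $\{b,b'\}$ is also a swap of $v$, so every quadruple of $A_v$ contains a swap. We call the fifth point of $A_v$ the \emph{centre} of $v$.

\emph{Type II.} The point $v$ has a swap $\{a,b\}$, and no involution in $\Aut(A_v)$ exchanges $a$ and $b$. Then $A_v$ has the form (\ref{St}). Neither $Q_{va}$ nor $Q_{vb}$ has a reversed pairing. Indeed, let $c,d,e$ be the other three points of $A_v$. If $ac|de$ or $bc|de$ were reversed, the involution fixing $c$ and exchanging $d,e$ would exchange $a$ and $b$.

\emph{Type III.} The restriction of $f$ to $A_v$ is $\gamma$, up to homographies. Every quadruple of $A_v$ then has a reversed pairing.

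\smallskip
\emph{Step 1: there is no point of type II.} Join $u$ and $v$ by an edge when $Q_{uv}$ has no reversed pairing. Points of types I and III are isolated. A point of type II has exactly two neighbours, and they form its swap. So the points of type II lie on disjoint cycles.

Suppose that $a,b,v$ is a triangle, and normalize $f$ to be the identity on the other three points. The swap of $v$ gives $f(a)=b$, while the swap of $b$ gives $f(a)=v$. So there is no triangle. A cycle of length four contradicts (\ref{once}).

On a longer cycle, take five consecutive vertices $v_0,\ldots,v_4$. The quadruple $Q_{v_1v_3}$ contains the swap $\{v_0,v_2\}$ of $v_1$ and the swap $\{v_2,v_4\}$ of $v_3$. By Lemma \ref{Rev}(1), $j(Q_{v_1v_3})=0$. We may also go round the cycle from $v_1$ in the other direction. Hence two of the three numbers $\la_i$ attached to $A_{v_1}$ lie in $\{e^{\pm i\pi/3}\}$. By (\ref{sumprod}), the $\la_i$ then all have modulus $1$ and add up to $3$, which is absurd.

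\smallskip
\emph{Step 2: there is no point of type III.} Suppose that $A=\mu_5\cup\{v\}$ and $f=\gamma$ on $\mu_5$.

Assume that a second point has type III. After a rotation, this point is $1$. Then $C_5\cup\{v\}$ is equivalent to $\mu_5$, so $v=-1$, as in the proof of Lemma \ref{Moves}. All cross-ratios of $\mu_5$ lie in $\QQ(\sqrt5)$, and $\gamma$ acts on them by Galois conjugation. Send three points of $C_5$, and also their images, to $0,1,\infty$. Then $A\subset\PP^1(\QQ(\sqrt5))$, and $f$ is Galois conjugation on all of $A$. Hence $f$ is projective on any quadruple with a rational cross-ratio. In the original coordinate, $\{1,-1,\zeta,\zeta^{-1}\}$ is harmonic, so we have a contradiction.

Thus all points of $\mu_5$ have type I. Label them by their exponents $k\in\ZZ/5$. Since $j(Q_{vk})=8$, the only reversed pairing of $Q_{vk}$ is $\{k-1,k+1\}|\{k-2,k+2\}$. So the diagonal $\{k-1,k+1\}$ or the side $\{k-2,k+2\}$ of the pentagon is a swap of $k$.

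Among these five swaps there are three sides or three diagonals. Hence two swaps of the same kind, belonging to $k$ and $l$ say, have a common vertex. Here $l=k\pm1$ for sides and $l=k\pm2$ for diagonals, and in both cases the two swaps lie in $Q_{kl}$. So $j(Q_{kl})=0$, and $A_k$ has both $0$ and $8$ among its $j$-invariants.

But by (\ref{Sw}), $S_w$ has a vanishing $j$-invariant only for $w=-1$ and $w=-3$. The nonzero values are then $2\pm2\sqrt3$ and $8/3$ respectively. This is a contradiction.

\smallskip
\emph{Step 3: the points cannot all have type I.} Let $v$ have centre $c$ and swaps $\{a,a'\}$, $\{b,b'\}$. The quadruple $Q_{vc}$ contains a swap of $c$, which by (\ref{once}) is neither of these. So $j(Q_{vc})=0$. Therefore $A_v$ is equivalent to $S_{-1}$, and its other four $j$-invariants are nonzero.

This applies to every point of $A$. Thus $j(Q_{uu'})=0$ if and only if $u'$ is the centre of $u$. In particular, $v$ is the centre of $c$. After renaming $b$ and $b'$, the pairs $\{a,b\}$ and $\{a',b'\}$ are swaps of $c$.

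The only reversed pairing of $Q_{va}$ is $bb'|ca'$. This quadruple contains a swap of $a$, which by (\ref{once}) must be $\{c,a'\}$. In the same way, $Q_{vb}$ shows that $\{c,b'\}$ is a swap of $b$, and $Q_{ca}$ shows that $\{v,b\}$ is a swap of $a$.

The first two of these swaps give two reversed pairings of $Q_{ab}$, so $j(Q_{ab})=0$. The third gives $j(Q_{ab})=j(Q_{av})\ne0$. This contradiction ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Part (1) is clear for $p=4$, and follows from Theorem \ref{Quintic} for $p=5$. Let $p\ge6$, and suppose that $f$ is not projective. By Proposition \ref{Six}, after composing with a homography we may assume that
\[
D=\{a\in A: f(a)=a\}
\]
has at least four points. The set $M=A\setminus D$ is not empty. We must show that $f(A)$ is equivalent to $A$ and that $p\le7$.

\smallskip
\emph{Case 1: $|D|\ge5$.} Take $x\in M$, and choose a coordinate with $x=0$ and $f(x)=\infty$. Apply $z\mapsto(z-x)/(z-x')$ to the entries (a), (c) and (d) of Lemma \ref{Moves}, and keep (b) as it is. We find that every quadruple of $D$ is a scalar multiple of one of the sets
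\[
\mu_4,\qquad\{1,-1,\ph^3,\ph^{-3}\},\qquad C_5,\qquad\{\pm1,\pm\ph^3\},\qquad\{1,r^3,r^6,r^9\}.
\]
In each of these sets, the product of the smallest and largest moduli equals the product of the other two.

Let $\ell_1\le\cdots\le\ell_5$ be the moduli of five points of $D$. Omitting each point in turn gives
\[
\ell_1\ell_4=\ell_2\ell_3,\qquad \ell_1\ell_5=\ell_2\ell_3=\ell_2\ell_4=\ell_3\ell_4,\qquad \ell_2\ell_5=\ell_3\ell_4 .
\]
So all the $\ell_i$ are equal. Since $|r|\ne1$, every quadruple of $D$ is a multiple of $\mu_4$ or of $C_5$. Two such quadruples with three common points lie in the same coset of $\mu_4$ or of $\mu_5$. As $|D|\ge5$, the set $D$ is a coset of $\mu_5$, and we may take $D=\mu_5$.

The pair $\{x,f(x)\}$ is thus the fixed point set of the elements of order five in $\Aut(D)$. This holds for every $x\in M$. Hence $A\subset\mu_5\cup\{0,\infty\}$, so $p\le7$, and $f(A)$ is the image of $A$ under $z\mapsto1/z$.

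\smallskip
\emph{Case 2: $|D|=4$.} The quadruples in Lemma \ref{Moves} have $j$-invariants $27/4$, $8$ and $(r-1)/(r+1)$. Counting the three roots $r$, these are five distinct numbers. So we may take $D$ to be one of these quadruples $C$. Each pair $(x,f(x))$ with $x\in M$ is then the image, under $\Aut(C)$, of a pair listed for the same $C$.

We claim that
\begin{equation}\label{claim}
\text{$f$ agrees on $M$ with a single element $g\in\Aut(C)$.}
\end{equation}
This gives $f(A)=g(A)$, and so proves (1).

Let $C=\{0,\infty,1,r\}$. The element $g(z)=r/z$ of $\Aut(C)$ sends $r^2$ to $r^{-1}$. As $\Aut(C)$ is abelian, (\ref{claim}) follows.

Let $C=C_5$. For the same reason, $f(x)=g_1(x)$ for pairs coming from (b), and $f(x)=g_2(x)$ for pairs coming from (c), with the notation of (\ref{Klein}). Suppose that both kinds occur. We may assume that $f(0)=\infty$ and $f(\varepsilon)=-\varepsilon$, with $\varepsilon=\pm1$. Then
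\[
j(\{0,\varepsilon,\zeta,\zeta^2\})=j(\{\infty,-\varepsilon,\zeta,\zeta^2\}).
\]
For a triangle $T$ inscribed in the unit circle, $j(T\cup\{0\})$ and $j(T\cup\{\infty\})$ are complex conjugates. They are real exactly when $T$ is isosceles. Now $\{1,\zeta,\zeta^2\}$ is isosceles and $\{-1,\zeta,\zeta^2\}$ is not. So exactly one side of the equation is real, a contradiction. This proves (\ref{claim}) for $C_5$.

Let $C=\{0,\infty,1,-1\}$. The group $\Aut(C)$ is generated by $-z$, $1/z$ and $(1+z)/(1-z)$. The possible pairs are therefore
\[
f(x)=-x\ \text{ for }x\in\{\pm\ph^{\pm1}\},\qquad f(y)=1/y\ \text{ for }y\in\{\pm\ph^{\pm3}\},
\]
together with $f(\pm i)=\mp i$, which fits both rules. If $M$ contained such an $x$ and such a $y$, the quadruple $\{0,\infty,x,y\}$ would give $j(x/y)=j(-xy)$. One of these two arguments is $\pm\ph^{\pm2}$, where $j$ is $8$ or $64/5$. The other is $\pm\ph^{\pm4}$, where $j$ is $216/5$ or $512/9$. This is impossible, so (\ref{claim}) holds with $g(z)=-z$ or $g(z)=1/z$.

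\smallskip
Finally, suppose that $p\ge8$. The $j$-map $g^{-1}f$ is not projective, and it fixes the $p-4$ points of $M$. By Case 1, it has at most four fixed points. So $|M|=4$, and $g$ fixes no point of $C$. The second condition excludes (a), and the first excludes (c).

In case (b), $M$ is the whole orbit $\{0,\infty,-\ph^2,-\ph^{-2}\}$. Then $j(M)=216/5$, which contradicts Lemma \ref{Moves} applied to $g^{-1}f$.

In case (d), $M$ is the whole orbit $\{r^2,r^{-1},r+1,r/(r+1)\}$. The quadruple $\{\infty,r,r^2,r+1\}$ has cross-ratio $r^4$. Its image $\{\infty,r,r^{-1},r/(r+1)\}$ has cross-ratio $r^8$. For the real root we have $2<r^4<r^8$, and $j$ is increasing on $[2,\infty)$. So $j(r^4)\ne j(r^8)$ for that root, and hence for its Galois conjugates. This contradiction proves (2). \qed

\subsection{Unordered lists of $j$-invariants}
We now answer Question \ref{Q2}.

\begin{Theorem}\label{Negative}
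For every $p\ge6$ there are two inequivalent $p$-point sets with the same multiset of $j$-invariants. Consequently, there is no $d_0>0$ such that the $\cB_k$ generate all invariants of the binary form of order $p$ whose degree is divisible by $d_0$.
\end{Theorem}

\begin{proof}
\emph{The case $p=6$.} Label the point $e^{\pi ik/4}$ by $k$, and take
\[
A=\{0,1,2,3,4,5\},\qquad B=\{0,1,2,3,5,6\}.
\]
A quadruple with successive gaps $(a,b,c,d)$ has cross-ratio $-\rho$, where $\rho=s_as_c/(s_bs_d)$ and $s_k=\sin(\pi k/8)$. The table lists all quadruples of $A$ and $B$, with the gaps taken up to rotation and reversal.
\[
\begin{array}{c|c|l|l}
\text{gaps}&\rho&A&B\\ \hline
(1,1,1,5)&\sqrt2-1&0123,\,1234,\,2345&0123\\
(1,2,2,3)&\sqrt2-1&0135,\,0245&0135,\,0236,\\
&&&0256,\,1356\\ \hline
(1,1,2,4)&1/\sqrt2&0124,\,0234,&0126,\,1235\\
&&1235,\,1345&\\
(1,2,3,2)&1/\sqrt2&0235&0136,\,0235,\,0356\\ \hline
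(1,2,1,4)&(\sqrt2-1)/2&0134,\,1245&0156,\,2356\\ \hline
(1,1,3,3)&1&0125,\,0345&0125,\,1236\\ \hline
(1,3,1,3)&3-2\sqrt2&0145&1256
\end{array}
\]
In both sets, the five values of $\rho$ occur with multiplicities $5,5,2,2,1$.

A homography from $A$ to $B$ would preserve the unit circle, and hence the cyclic order up to reversal. As $j(-\rho)$ is injective for $0<\rho\le1$, it would send $0145$ to $1256$. But $4,5,0,1$ are cyclically consecutive in $A$, whereas $1,2,5,6$ are not consecutive in $B$. So $A$ and $B$ are inequivalent.

\smallskip
\emph{The case $p\ge7$.} Let $m=p-1$. We use the phenomenon found in \cite{GM,KK}. Consider
\[
E=\{0\}\cup\{3,4,\ldots,m-1\}\cup\{m+1,m+2\}\subset\ZZ/2m .
\]
Its three runs have the distinct lengths $1$, $m-3$ and $2$. So $-E$ is not a translate of $E$.

The indicator function of $E$ is $(1+\chi)/2$, where $\chi(k+m)=-\chi(k)$. Let $N(a,b)$ be the number of $k$ such that $k$, $k+a$ and $k+b$ lie in $E$. When we expand and sum over $k$, the terms of odd degree in $\chi$ cancel. This leaves
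\[
8N(a,b)=2m+c(a)+c(b)+c(a-b),\qquad c(a)=\sum_k\chi(k)\chi(k+a).
\]
Since $c$ is even, $N(a,b)=N(-a,-b)$. So $E$ and $-E$ contain equally many triples of each translation class.

Let $P=\{e^{\pi ik/m}:k\in E\}$, and put $A=P\cup\{0\}$ and $B=P^{-1}\cup\{0\}$. The quadruples avoiding $0$ are matched by $z\mapsto1/z$. By the previous paragraph, those containing $0$ can be matched by rotations. So $A$ and $B$ have the same $j$-invariants.

A homography from $A$ to $B$ sends at least five points of the unit circle to the unit circle, and so preserves that circle. It then fixes $0$, so it is a rotation. This would make $-E$ a translate of $E$.

\smallskip
\emph{The last assertion.} Suppose that $d_0$ exists, and take any quotient $I/\Disc^k$ of degree zero. Multiplying above and below by a power of $\Disc$, we may assume that $\deg I$ is divisible by $d_0$ and by $\deg\cB_0$. The quotient is then a polynomial in the $e_l=\cB_l/\cB_0$. So no such quotient separates $A$ from $B$, contrary to the first fact recalled in Section \ref{Prelim}.
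\end{proof}

\begin{Remark}\label{FiveDeck}
The two six-point sets even have the same five-point subsets, up to equivalence and with multiplicity. Four of the six subsets are matched by symmetries of the octagon. The other two are congruent to $01234$ in $A$, and to $02356$ in $B$. These are equivalent, by the table and Theorem \ref{Quintic}(1).
\end{Remark}

\subsection{The relation to curves of genus two}
Let $\Gamma$ be a smooth curve of genus two. The fifteen nonzero points $\eta\in\operatorname{Jac}(\Gamma)[2]$ correspond to the pairs of its six branch points in $\PP^1$. The Prym variety $P_\eta$ of the associated \'etale double cover is the elliptic curve branched at the other four points \cite[\S7]{Mumford}. Since $\mathrm{Sp}_4(\mathbb F_2)\simeq\fS_6$, every isomorphism of $2$-torsion groups which respects the Weil pairing comes from a bijection of branch points. The case $p=6$ of Theorems \ref{Main} and \ref{Negative} therefore reads as follows.

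\begin{Corollary}
Two curves $\Gamma,\Gamma'$ of genus two are isomorphic if there is a symplectic isomorphism $\psi:\operatorname{Jac}(\Gamma)[2]\to\operatorname{Jac}(\Gamma')[2]$ with $P_{\psi(\eta)}\simeq P_\eta$ for all $\eta\ne0$. On the other hand, there are non-isomorphic curves of genus two whose fifteen Prym varieties are isomorphic in some order.
\end{Corollary}

\section{Some remaining problems}\label{Open}

\subsection{Algebraic geometry}
We have not classified the pairs of inequivalent sets with the same multiset of $j$-invariants. Is the pair found in the octagon the only one for $p=6$? The analogue of Question \ref{Q1} for points of $\PP^n$, also raised in \cite[\S5.1]{Ab}, is not addressed here. Neither is positive characteristic, where the special configurations of Lemma \ref{Five} can merge.

\subsection{Combinatorics}
Is there an integer $q$ such that every finite subset of $\PP^1$ with at least $q$ points is determined by the multiset of equivalence classes of its $q$-point subsets? By Theorem \ref{Negative} and Remark \ref{FiveDeck}, such a $q$ is at least $6$.

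\end{document}
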